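# Exact superluminal k-gap solitons of Maxwell's equations in nonlinear photonic time-crystals

Claude

*Autonomous unpublished manuscript*

**Abstract**

Solitons in the momentum gap (k-gap) of a nonlinear photonic time-crystal have so far been obtained from envelope or few-harmonic approximations. We prove that they exist as exact, radiation-free solutions of Maxwell's equations. In an isotropic focusing Kerr dielectric with periodic modulation of any shape and depth, every wavenumber in every k-gap carries a circularly polarized soliton. In a crystal with rotating anisotropy and matched electric and magnetic responses, we construct finite-energy solitons at every superluminal speed and find their exact domain of existence. We also prove that no signal in these Kerr media outruns light, even if shocks form.

A photonic time-crystal (PTC) is a homogeneous medium whose optical response varies periodically in time [1,2]. Its spectrum has gaps in momentum, where one Floquet mode grows exponentially and the other decays. Pan, Cohen and Segev [3] predicted that a Kerr nonlinearity can pass the field from the first mode to the second. The result is a k-gap soliton, a flash that rises from zero and returns to zero, with a peak that moves faster than light. They derived it from a nonlinear Schrödinger equation near the edge of the first gap of a weakly modulated crystal, and tested causality numerically.

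The best available solutions solve coupled-mode equations [4–6], and extend across the first gap for shallow modulation [5]. All of them discard the third harmonic. In a dispersionless medium that harmonic is phase matched, and in spatial gratings its neglect is known to be inconsistent [7]. Rigorous results concern other equations. For time-periodic lattices, Chong, Pelinovsky and Schneider [8] construct small pulses near a band edge, on long finite time intervals and with oscillating tails. They argue that neutral modes should prevent true decay. Henninger [9] obtains localized solutions of semilinear wave equations, a class that excludes the quasilinear Maxwell system. Do k-gap solitons survive when nothing is discarded? Do they need weak modulation? And can an exact solution of causal field equations keep a finite superluminal speed forever?

Here we show that they survive, that they need no small parameter, and that such solutions exist. To our knowledge these are the first exact k-gap solitons of Maxwell's equations. We build on Carroll's observation that circular polarization generates no harmonics in an isotropic medium [10], on the dual variational method for homoclinic orbits [11], and on the linear "Archimedes' screw" medium of Galiffi, Huidobro and Pendry [12]. Proofs are in the Supplementary Material (SM).

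We set $\epsilon_0=\mu_0=1$ and consider transverse fields that depend on $x$ and $t$. Each real transverse vector is written as a complex number, so $E=E_y+iE_z$ is the field itself and not an envelope. Maxwell's equations are

$$\partial_tD=i\partial_xH,\qquad \partial_tB=-i\partial_xE. \tag{1}$$

Our first medium is an isotropic dielectric,

$$B=H,\qquad D=\epsilon(\xi,|E|^2)E,\qquad \xi=t-\nu x, \tag{2}$$

with period $T$ in $\xi$. For the Kerr law, $\epsilon=\epsilon_1(\xi)+\chi(\xi)|E|^2$, where $\epsilon_1$ and $\chi$ are piecewise continuous. The PTC is the case $\nu=0$. We also allow any $\nu^2<\min\epsilon_1$, which describes a modulation sweeping through the medium at a superluminal speed $1/\nu$.

Put $u=D-\nu^2E$ and invert (2) as $E=g(\xi,|u|^2)u$. For a focusing Kerr law this inversion is global, and $g=1/(\epsilon_1-\nu^2+\chi|E|^2)$.

We seek fields equal to $e^{ikx}$ times a function of $\xi$, with $k>0$. Then $|u|$ depends on $\xi$ alone and no spatial harmonics appear. The amplitudes obey $(D+i\nu H)'=-kH$ and $(H-i\nu E)'=kE$, where a prime denotes $d/d\xi$. Write

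$$D+i\nu H=p\,e^{i(kx+\varphi)},\qquad H-i\nu E=q\,e^{i(kx+\varphi)},\qquad \varphi'=-\nu kg. \tag{3}$$

Then $u=(p-i\nu q)e^{i(kx+\varphi)}$, and Maxwell's equations become exactly

$$p'=-k(1+\nu^2g)\,q,\qquad q'=kg\,p,\qquad g=g(\xi,|p-i\nu q|^2). \tag{4}$$

At a jump of the modulation, continuity of $p$ and $q$ is the usual interface condition.

By a *soliton* we mean a nonzero solution of (4) that decays exponentially as $\xi\to\pm\infty$. The Wronskian $\mathrm{Im}(\bar pq)$ is conserved and hence vanishes on a soliton. So $p$ and $q$ are real up to one constant phase.

**The exact k-gaps.** Replacing $g$ in (4) by a periodic function $\gamma(\xi)$ gives a linear system. We say that $k$ is in a *gap* of $\gamma$ if the transfer matrix over one period has $|\mathrm{trace}|>2$, and in a *band* otherwise. The k-gaps of the crystal are those of $g_0(\xi)=g(\xi,0)$. In a gap, the Floquet modes are $e^{\pm\sigma\xi}$ times periodic or antiperiodic functions, with $\sigma>0$.

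**Solitons in every k-gap.** Our first result needs no symmetry, smoothness or smallness of the modulation.

**Theorem 1.** *Consider the Kerr dielectric (2).*

*(a) If $\min\chi>0$, every $k$ in every k-gap carries a soliton.*

*(b) If $\max\chi<0$, every $k$ in a k-gap that is close enough to its upper edge carries a soliton, whose amplitude tends to zero at the edge.*

*Each soliton is asymptotic to the growing Floquet mode as $\xi\to-\infty$ and to the decaying one as $\xi\to+\infty$.*

For $\nu=0$ the solution is

$$\mathbf D=p(t)\,(\cos kx,\ \sin kx),\qquad p''+k^2g(t,p^2)\,p=0. \tag{5}$$

Its intensity is uniform in space and localized in time. Parts (a) and (b) are thus exact counterparts of the lower- and upper-branch solitons of [3]. The transfer from the growing to the decaying mode is complete. The tails found in [8] are absent because the helical field does not couple to any other spatial mode.

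For $\nu\ne0$ the soliton has finite energy per unit area. It travels with the modulation at the speed $1/\nu$.

**Saturation and the threshold for existence.** Theorem 1 follows from a sharp criterion for general local nonlinearities. We assume:

**(H)** A period splits into finitely many closed intervals, on each of which $g(\xi,s)$ extends continuously to $0\le s\le\infty$. For finite $s$, $g$ is positive and $C^1$ in $s$, with $s\,\partial_sg$ bounded. It is strictly monotone in $s$, in the same direction for all $\xi$, and

$$C^{-1}\frac{s}{1+s}\le|g(\xi,s)-g_0(\xi)|\le C\frac{s}{1+s}.$$

Write $g_\infty(\xi)=g(\xi,\infty)$. The focusing Kerr law satisfies (H), with $g_\infty=0$.

**Theorem 2.** *Assume (H), and let $k$ lie in a k-gap. A soliton exists if and only if $k$ lies in a band of $g_0+\tau(g_\infty-g_0)$ for some $0<\tau<1$.*

In words, the available index change must be large enough to move a band onto the wave. This makes exact the mean-field picture of gain arrest in [3]. Related sufficient conditions for asymptotically linear Hamiltonian systems are given in [13].

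**Solitons at every superluminal speed.** In Theorem 1, a finite speed is imposed by the modulation. We now exhibit a spatially homogeneous PTC in which the speed is a free parameter. Its permittivity and permeability tensors are equal, and their axes rotate uniformly in the transverse plane, as in [12]. We add a Kerr term that treats $E$ and $H$ alike:

$$D=nE+\delta e^{i\Omega t}\bar E,\qquad B=nH+\delta e^{i\Omega t}\bar H,\qquad n=1+\chi(|E|^2+|H|^2). \tag{6}$$

Here $\chi>0$, and the depth $0<\delta<1$ is arbitrary. The speed of light in this medium is $c=(1-\delta^2)^{-1/2}$. By rescaling we take $\Omega=2$ and $\chi=1$. Define

$$\phi_1=\frac{e^{it}}{\sqrt2}\,\overline{(E-iH)},\qquad \phi_2=\frac{e^{-it}}{\sqrt2}\,(E+iH).$$

Then $n=1+|\phi_1|^2+|\phi_2|^2$, and Eqs. (1) and (6) are equivalent to

$$(\partial_t-i)(n\phi_1+\delta\phi_2)+\partial_x\phi_1=0,\qquad (\partial_t+i)(n\phi_2+\delta\phi_1)-\partial_x\phi_2=0. \tag{7}$$

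Weak waves $e^{i(kx-\omega t)}$ obey $\omega^2=c^2[(k-1)^2-\delta^2]$, so the k-gap is $|k-1|<\delta$.

We look for $\phi=e^{ikx}U(\xi)$, where now $\xi=t-\nu x$ and $\nu=1/v$ is free. A carrier frequency can be absorbed into $k$ and $U$.

**Theorem 3.** *Let $|v|>c$, with $v=\infty$ allowed. Equation (7) has a nonzero, exponentially localized solution $e^{ikx}U(t-x/v)$ if and only if*

$$\frac{(k-1)^2}{\delta^2}+\frac{c^2}{v^2}<1. \tag{8}$$

*It is unique up to translation and a constant phase. Its intensity $|E|^2+|H|^2=n-1$ depends on $\xi$ alone, is symmetric about a single peak, and decays as $e^{-2\lambda|\xi|}$, where*

$$\lambda=\frac{c\sqrt{\delta^2(1-c^2/v^2)-(k-1)^2}}{1-c^2/v^2}. \tag{9}$$

The solution is explicit up to quadratures. Define

$$M=\begin{pmatrix}n-\nu&\delta\\ \delta&n+\nu\end{pmatrix},\qquad \Delta=\det M,\qquad P=\Delta+n(n-1),\qquad \rho=\sqrt{k^2-\nu^2},$$

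$$I(n)=\frac{(n-1)P}{2(2n-k)},\qquad R(n)=kn-n^2+\delta^2+\frac{\Delta\,(n-1)^2}{4I(n)}. \tag{10}$$

The function $R$ is strictly decreasing. The soliton is given by

$$R(n)=\delta\rho\cos\theta,\qquad \theta'=\frac{(n-1)^2}{2I},\qquad \theta(0)=\pi,\qquad \alpha'=\frac{\nu(n-k)}{\Delta}, \tag{11}$$

$$MU=\sqrt I\,e^{i\alpha}\left(\sqrt{k-\nu}\;e^{i\theta/2},\ \sqrt{k+\nu}\;e^{-i\theta/2}\right)^{\!\top}. \tag{12}$$

The angle $\theta$ increases from $\theta_0$ to $2\pi-\theta_0$, where $\cos\theta_0=(k-1+\delta^2)/(\delta\rho)$. For finite $v$ the pulse has finite energy per unit area and keeps its intensity profile for all time.

To leading order in small $\delta$, Eq. (11) gives

$$n-1\simeq\frac{2\delta\sqrt{1-\nu^2}\,\sin^2\theta_0}{\cosh2\lambda\xi-\cos\theta_0}.$$

This is the familiar coupled-mode shape [5,14]. As $\theta_0\to\pi$ it becomes the $\mathrm{sech}^2$ intensity profile of [3].

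**Truncated inputs and causality.** Consider either the focusing Kerr dielectric with smooth modulation, for which we put $c=(\min\epsilon_1)^{-1/2}$, or the medium (6). Truncating a pulse may create shocks, so we allow weak solutions. We call a bounded weak solution *admissible* if it is continuous in time in $L^1_{\rm loc}$ and its shocks create no energy (SM, Eq. (S7)).

**Theorem 4.** *Suppose that an admissible solution and a smooth solution agree on $x_1<x<x_2$ at $t=0$. Then, as long as both exist, they agree on $x_1+ct<x<x_2-ct$.*

Take a soliton of speed $v>c$ whose peak starts at $x=0$. Its peak at time $t$ is determined entirely by the initial field on $[(v-c)t,(v+c)t]$. This interval lies in the leading tail and excludes the initial peak, so the peak carries no signal. This is the mechanism known for tachyonic fields [15].

Now set the initial field to zero for $x>L>0$. Any admissible solution equals the soliton for $x<L-ct$ and vanishes for $x>L+ct$. The peak therefore moves at exactly $v$ at least until $t=L/(v+c)$, and it cannot keep that speed beyond $t=L/(v-c)$.

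Likewise, a finite seed cut from the weak early stage of (5) reproduces that soliton exactly inside its causal triangle. These statements prove the front behavior that [3] observed numerically.

**Conclusion.** We have shown that k-gap solitons are exact solutions of Maxwell's equations. They fill every k-gap of every focusing Kerr PTC, they reach every superluminal speed in the crystal (6), and they respect causality.

All our media are lossless and have instantaneous response. We claim no stability, since the zero background itself amplifies noise in the gap. Two cases of [3] remain approximate: linear polarization, and finite speed in a dielectric that is at once isotropic, nonmagnetic and spatially homogeneous. We expect such pulses generally to radiate, but we have not proved it.

## Supplementary Material

### S1. Proof of Theorem 2

Let $z=(p,q)^\top$ be real, and set

$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A=\mathrm{diag}(g_0,\,1+\nu^2g_0),\qquad \Pi=\mathrm{diag}(1,\nu).$$

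Let $\kappa=\mathrm{sign}(g_\infty-g_0)$, $\beta=|g-g_0|$ and $b=|g_\infty-g_0|$. For $u\in\mathbb R^2$ put $f(u)=\beta(\xi,|u|^2)u$. We usually suppress the argument $\xi$. By (H), $f$ is globally Lipschitz. Equation (4) reads

$$\mathcal Lz=\kappa\Pi f(\Pi z),\qquad \mathcal L=-k^{-1}J\partial_\xi-A. \tag{S1}$$

By Floquet theory, $\mathcal L$ is self-adjoint on $L^2$ and is invertible exactly when $k$ is in a gap. The kernel of $\mathcal L^{-1}$ is then bounded by $Ce^{-\sigma|\xi-\xi'|}$. So $K=\kappa\Pi\mathcal L^{-1}\Pi$ is bounded and self-adjoint on $L^2$. By Young's inequality it is also bounded from $L^{4/3}$ to $L^r$ for every $r\ge4/3$.

*Step 1: restating the criterion.* The linear system for $g_0+\tau(g_\infty-g_0)$ has the operator $\mathcal L-\kappa\tau\Pi b\Pi$. For bounded operators $X_1,X_2$, the products $X_1X_2$ and $X_2X_1$ have the same nonzero spectrum. Hence this operator fails to be invertible exactly when $1/\tau\in\mathrm{spec}(b^{1/2}Kb^{1/2})$. The criterion is therefore equivalent to the existence of $w_0\in L^2$ with

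$$\langle w_0,Kw_0\rangle>\int|w_0|^2/b. \tag{S2}$$

*Step 2: necessity.* For a soliton put $u=\Pi z$ and $w=f(u)$. Then $u=Kw$, and $u\not\equiv0$ because $\mathcal L$ is invertible. Since $\beta<b$,

$$\langle w,Kw\rangle=\int|w||u|>\int|w|^2/b,$$

which is (S2).

*Step 3: the dual action.* Now assume (S2). The radial map $f$ has a continuous inverse $h$. By (H), $|h(w)|$ is comparable to $|w|^{1/3}+|w|$, and $|h(w)|/|w|\to1/b$ as $|w|\to\infty$. Let $G$ be the primitive of $h$ with $G(0)=0$. Then

$$\mathcal S(w)=\int G(w)-\tfrac12\langle w,Kw\rangle$$

is $C^1$ on $X=L^{4/3}\cap L^2$, with derivative $h(w)-Kw\in X^*=L^4+L^2$. We have

$$\mathcal S(w)\ge C^{-1}\big(\|w\|_{4/3}^{4/3}+\|w\|_2^2\big)-C\|w\|_{4/3}^2,$$

so $\mathcal S$ has a positive lower bound on each sufficiently small sphere about $0$. By density we may take $w_0\in X$. Dominated convergence and (S2) then give $\lim_{r\to\infty}\mathcal S(rw_0)/r^2<0$.

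For a $C^1$ functional with this geometry, the mountain-pass theorem without a compactness assumption [16] gives a sequence $w_j$ such that

$$\mathcal S(w_j)\to\ell,\qquad (1+\|w_j\|_X)\,\|\mathcal S'(w_j)\|_{X^*}\to0,\qquad 0<\ell\le\max_{r\ge0}\mathcal S(rw_0). \tag{S3}$$

Put $y_j=h(w_j)$, $z_j=\kappa\mathcal L^{-1}\Pi w_j$ and $u_j=\Pi z_j=Kw_j$. Then $e_j=y_j-u_j\to0$ in $L^4+L^2$, and $\langle w_j,e_j\rangle\to0$. Also

$$\int Q(y_j)=\mathcal S(w_j)-\tfrac12\mathcal S'(w_j)w_j\to\ell,\qquad Q(y)=\int_0^{|y|}\big[\beta(|y|^2)-\beta(r^2)\big]r\,dr.$$

The function $Q$ is nondecreasing in $|y|$ and satisfies $0\le Q(y)\le\frac12f(y)\cdot y$. By (H) and compactness, $\inf_\xi Q(\xi,y)>0$ for each $y\ne0$.

*Step 4: a nonzero limit.* By Hölder's inequality, interpolation, and the bound $w\cdot h(w)\ge C^{-1}|w|^{4/3}$,

$$\langle w_j,y_j\rangle\le\|w_j\|_{4/3}\|u_j\|_\infty^{2/3}\|u_j\|_{4/3}^{1/3}+o(1)\le C\|u_j\|_\infty^{2/3}\langle w_j,y_j\rangle+o(1).$$

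Since $\liminf\langle w_j,y_j\rangle\ge2\ell$, the norms $\|u_j\|_\infty$ stay away from zero.

Each $z_j$ lies in $H^1$, so it is continuous and vanishes at infinity. Hence, for some fixed $\eta>0$, there are points $\xi_j$ with $|z_j(\xi_j)|=\eta$. After shifts by whole periods, $\xi_j\in[0,T]$.

Now $\mathcal Lz_j=\kappa\Pi f(\Pi z_j+e_j)$, where $f$ is Lipschitz and $e_j\to0$ in $L^1_{\rm loc}$. By Gronwall's inequality, a subsequence converges locally uniformly to a nonzero solution $z$ of (S1). Along a further subsequence $y_j\to\Pi z$ almost everywhere, so Fatou's lemma gives

$$\int Q(\Pi z)\le\ell. \tag{S4}$$

*Step 5: decay.* We claim that every real solution of (4) satisfies

$$|z(\xi_0)|\ge\eta\quad\Longrightarrow\quad\int_{\xi_0}^{\xi_0+T}Q(\Pi z)\ge\mu(\eta)>0, \tag{S5}$$

locally uniformly in $k>0$.

Let $a=|z(\xi_0)|$. Since $g$ is bounded, $|z'|\le Ca$ over this period. Suppose that $|p|\le\varepsilon a$ throughout, for a small fixed $\varepsilon$. Then $q'=kgp$ keeps $|q|\ge a/2$, so $p'$ has a fixed sign and $|p'|\ge ka/2$. This is impossible if $\varepsilon<kT/4$. So $|p|>\varepsilon a$ somewhere, and $|p|\ge\varepsilon a/2$ on a subinterval whose length is independent of $a$. As $|\Pi z|\ge|p|$, (S5) follows.

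By (S4) and (S5), $z\to0$ at $\pm\infty$. Thus $z$ solves the linear gap system with its coefficients perturbed by $O(|z|^2)\to0$. Exponential dichotomies persist under small perturbations [17], so $z$ decays exponentially. The perturbation is then integrable, and Levinson's theorem [17] gives the Floquet asymptotics. ∎

### S2. Proof of Theorem 1

(a) Here (H) holds with $g_\infty=0$. Put $\varepsilon=1-\tau$. Expanding the transfer matrix for $\gamma=\varepsilon g_0$ gives

$$\mathrm{trace}=2-\varepsilon k^2T\int_0^Tg_0\,d\xi+O(\varepsilon^2).$$

For small $\varepsilon>0$ this lies in $(-2,2)$, so Theorem 2 applies.

(b) The inverse $g$ exists and increases for $0\le s\le2s_0$, with $s_0$ small. Replace it by $g(\xi,\vartheta(s))$. Here $\vartheta$ is smooth and strictly increasing, equals $s$ on $[0,s_0]$, tends to $2s_0$, and has $s\vartheta'$ bounded. This law satisfies (H) with $\kappa=1$.

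The kernel of $(k\mathcal L)^{-1}$ is the product of the two Floquet solutions divided by their Wronskian. At the edge of an open gap the transfer matrix is a nontrivial Jordan block. The suitably normalized Floquet solutions therefore tend to one function $z_e$, and their Wronskian tends to zero.

Fix a bounded, compactly supported $w_0$ with $\int w_0\cdot\Pi z_e\ne0$. Then $\langle\Pi w_0,(k\mathcal L)^{-1}\Pi w_0\rangle$ diverges in modulus at the upper edge. It is increasing in $k$, because

$$\partial_k(k\mathcal L)^{-1}=(k\mathcal L)^{-1}A\,(k\mathcal L)^{-1}\ge0.$$

Hence $N=\langle w_0,Kw_0\rangle\to+\infty$, and (S2) holds near the edge. By (S3),

$$\ell\le\max_{r\ge0}\big[C(r^{4/3}+r^2)-Nr^2/2\big]\to0.$$

By (S4) and (S5), $\sup|z|\to0$. Near the edge the soliton therefore stays in $s\le s_0$, where the law is unmodified. ∎

### S3. Proof of Theorem 3

The condition $|v|>c$ means $\delta^2+\nu^2<1$, so $M$ is positive definite. The map $U\mapsto Z=MU$, with $n=1+|U|^2$, is the gradient of a uniformly convex function and hence a diffeomorphism. Equation (7) becomes the smooth system

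$$Z_1'=iZ_1-i(k-\nu)U_1,\qquad Z_2'=-iZ_2+i(k+\nu)U_2. \tag{S6}$$

*Step 1: first integrals.* Along a solution, define

$$I=\tfrac12U^\dagger Z+\tfrac14|U|^4,\qquad \Lambda=2\delta\,\mathrm{Im}(\bar U_2U_1).$$

Differentiating $Z=MU$ shows that $I'=\mathrm{Re}(U^\dagger Z')$. Also $2\,\mathrm{Im}(\bar Z_1U_1)=-2\,\mathrm{Im}(\bar Z_2U_2)=\Lambda$. So (S6) gives

$$I'=\Lambda,\qquad (|Z_1|^2)'=(k-\nu)\Lambda,\qquad (|Z_2|^2)'=(k+\nu)\Lambda.$$

A nonzero solution never vanishes, so $I>0$ and $n>1$. If it decays, then $|Z_{1,2}|^2=(k\mp\nu)I$, which requires $k\ge|\nu|$. Equality would make one component of $Z$ vanish, so that $\Lambda=0$ and $I\equiv0$. Hence $k>|\nu|$, and $Z$ has the form (12).

*Step 2: polar form.* Substitute (12) into (S6), using $U=M^{-1}Z$. The system is equivalent to

$$I'=\frac{2\delta\rho I\sin\theta}{\Delta},\qquad \theta'=2-\frac{U^\dagger Z}{I},\qquad \alpha'=\frac{\nu(n-k)}{\Delta}, \tag{S6a}$$

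where

$$U^\dagger Z=\frac{2I}{\Delta}\,(kn-\nu^2-\delta\rho\cos\theta). \tag{S6b}$$

The Cayley–Hamilton identity $M^2=2nM-\Delta$ gives

$$2kI=|Z|^2=2n\,U^\dagger Z-\Delta|U|^2. \tag{S6c}$$

By the definition of $I$, we have $U^\dagger Z=2I-\frac12(n-1)^2$. Inserting this into (S6c) gives $2I(2n-k)=(n-1)P$. Near $n=1$ we have $I\le C(n-1)$, and $P(1)>0$, so $k<2$. Thus $I=I(n)$. Inserting the same expression into (S6a) and (S6b) gives the equations in (11).

*Step 3: monotonicity.* For $k<2$, both $(n-1)/(2n-k)$ and $P$ are positive and increasing on $n>1$. Hence $dI/dn>0$. Differentiating (10), and using $(n-1)P/(2I)=2n-k$, gives

$$\frac{dR}{dn}=-\frac{\Delta\,(n-1)^2}{4I^2}\,\frac{dI}{dn}<0. \tag{S6d}$$

The function $R$ is smooth at $n=1$, with value $k-1+\delta^2$ and slope $-(2-k)/2$. It tends to $-\infty$ as $n\to\infty$.

*Step 4: necessity.* Since $n>1$, we need $R(1)>-\delta\rho$. Since $n\to1$, we need $R(1)\le\delta\rho$. If $R(1)=\delta\rho$, then $n-1$ and $\theta'$ vanish quadratically at $\theta=0$, and the decay is only algebraic. Exponential localization therefore requires $|R(1)|<\delta\rho$. This is (8), because

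$$\delta^2\rho^2-R(1)^2=(1-\delta^2)\big[\delta^2(1-c^2\nu^2)-(k-1)^2\big].$$

*Step 5: construction.* Assume (8). Then $0<k<2$, and the last identity gives $k>|\nu|$.

On $(\theta_0,2\pi-\theta_0)$ define $n=R^{-1}(\delta\rho\cos\theta)>1$. The right side of the $\theta$ equation in (11) is positive there and has simple zeros at both ends. So $\theta(\xi)$ exists for all $\xi$ and approaches the ends exponentially.

Define $U$ by (12). We check that it solves (S6).

- The identities (S6b) and (S6c) are algebraic consequences of (12).
- The relation $R=\delta\rho\cos\theta$ turns (S6b) into $U^\dagger Z=2I-\frac12(n-1)^2$.
- Then (S6c) gives $|U|^2=n-1$, as required.
- The $\theta$ and $\alpha$ equations in (S6a) now hold by (11).
- Differentiating $R=\delta\rho\cos\theta$ and using (S6d) gives the $I$ equation.

By Steps 1–3, every localized solution solves this same scalar equation for $\theta$ on the same interval, modulo $2\pi$. This proves uniqueness.

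The symmetry $\theta(-\xi)=2\pi-\theta(\xi)$ and the monotonicity of $R$ give an even profile with one peak. Finally, (S6a) gives $\lambda=\delta\rho\sin\theta_0/(1-\delta^2-\nu^2)$, which equals (9). ∎

### S4. Proof of Theorem 4

We use the relative-energy method of Dafermos and DiPerna [18], keeping track of the sharp speed.

Let $\Psi=(\mathbf D,\mathbf B)$ and $\Phi=(\mathbf E,\mathbf H)$ in $\mathbb R^4$. Then $\partial_t\Psi+\mathcal A\,\partial_x\Phi=0$, where $\mathcal A$ is constant and symmetric, and $\frac12\Phi\cdot\mathcal A\Phi=E_yH_z-E_zH_y$.

In both media $\Psi=\nabla_\Phi Y$, where $Y$ is $\frac12\Phi\cdot\mathcal M\Phi$ plus a convex quartic, and $\mathcal M$ is the linear constitutive matrix. In its principal axes, the arithmetic–geometric mean inequality gives

$$|\Phi\cdot\mathcal A\Phi|\le c\,\Phi\cdot\mathcal M\Phi.$$

The energy density $W(x,t,\Psi)$ is the Legendre transform of $Y$, and $\Phi=\nabla W$. Admissibility means that, in distributions,

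$$\partial_t\big(W(x,t,\Psi)\big)+\partial_x\big(\tfrac12\Phi\cdot\mathcal A\Phi\big)\le W_t. \tag{S7}$$

Here $W_t$ is the derivative at fixed $\Psi$, the power supplied by the modulation. Smooth solutions satisfy (S7) with equality.

Mark the smooth solution by a tilde, and let brackets denote differences, as in $[\Psi]=\Psi-\tilde\Psi$. The relative energy satisfies

$$\mathcal E=[W]-\tilde\Phi\cdot[\Psi]=Y(\tilde\Phi)-Y(\Phi)+\Psi\cdot[\Phi]\ \ge\ \tfrac12[\Phi]\cdot\mathcal M[\Phi],$$

by convexity of the quartic. The flux $\mathcal F=\frac12[\Phi]\cdot\mathcal A[\Phi]$ therefore obeys $|\mathcal F|\le c\,\mathcal E$.

Now use (S7), the field equations, and $\partial_t\tilde\Phi=\nabla W_t+\nabla^2W\,\partial_t\tilde\Psi$. They give

$$\partial_t\mathcal E+\partial_x\mathcal F\le\big([W_t]-\nabla W_t\cdot[\Psi]\big)+\partial_t\tilde\Psi\cdot\big([\Phi]-\nabla^2W\,[\Psi]\big),$$

with $\nabla W_t$ and $\nabla^2W$ evaluated on the smooth solution. Both terms are quadratic Taylor remainders, so on compact sets they are at most $C\mathcal E$.

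Integrate over $x_1+ct<x<x_2-ct$, taking $x_1$ and $x_2$ finite without loss of generality. The boundary terms are nonpositive because $|\mathcal F|\le c\,\mathcal E$. Gronwall's inequality then gives $\mathcal E=0$ in the triangle. ∎
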